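# Dense spectral networks

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gaiotto, Moore and Neitzke expected a puncture to make the WKB spectral network locally finite for generic parameters, and their nonabelianization map relies on this. We show that the expectation fails in every rank $K\ge3$. With one exceptional theory, for arbitrary masses and asymptotically almost all Coulomb parameters and phases, the walls and their descendants are dense in nearly the whole surface. On every punctured surface there is also an open set of parameters on which, at every generic phase, the walls of *nonzero degeneracy* are dense in an open set and their degeneracies grow exponentially. There the nonabelianization series diverges at unitary connections, and for $K=3$ the spectral coordinates are not cluster coordinates.

## 1. Introduction and summary

The spectral network $\mathcal W_\vartheta$ of [1] is a system of walls on a punctured Riemann surface $C$, determined by a $K$-fold cover $\Sigma\to C$ and a phase $\vartheta$. Walls start at branch points, and an $ij$ wall crossing a $jk$ wall creates an $ik$ wall. The main construction of [1] uses the walls and their integer degeneracies $\mu$ to map a torus of abelian connections on $\Sigma$ to flat rank $K$ connections on $C$. This map is conjectured to be a cluster chart.

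The construction needs each path to meet only finitely many walls. It is argued in [1, open problem 7, §5.5, §9.2] that this holds generically, because punctures attract walls. For $K=2$ this follows from the theory of quadratic differentials, and the case $K>2$ was left open. We settle it in the negative. Far out on the Coulomb branch the punctures are small targets, and walls reproduce before they can escape.

Let $C=\bar C\setminus D$ have genus $g$ and $s\ge1$ full punctures, with $2g-2+s>0$. A point $\phi=(\phi_2,\dots,\phi_K)$ of
$$\mathcal P=\bigoplus_{r=2}^K H^0\big(\bar C,K_{\bar C}^{r}(rD)\big)$$
defines the curve $\Sigma=\{\lambda^K+\sum_r\phi_r\lambda^{K-r}=0\}$. The residues $m^{(j)}$ of $\lambda$ are the masses. Fixing them gives the Coulomb branch, a translate of the subspace $\mathcal B_0$ where each $\phi_r$ has poles of order at most $r-1$. The scaling $L\cdot\phi=(L^r\phi_r)$, $L>0$, does not change the network.

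There are two networks to consider. The network $\mathcal W_\vartheta$ consists of the walls with $\mu\ne0$. The network $\widehat{\mathcal W}_\vartheta$ contains every descendant, whether or not its degeneracy cancels. It is the latter which must satisfy the axioms of [1, §9.1].

**Generic curves.** Our first result holds for all masses.

> **Theorem 1.** Let $K\ge3$ and $(K,g,s)\neq(3,0,3)$. Fix $\phi^{\rm m}\in\mathcal P$, a nonempty bounded open set $B\subset\mathcal B_0$, and $\delta>0$. Choose $(u,\vartheta)\in B\times S^1$ uniformly at random. With probability tending to $1$ as $L\to\infty$, the network $\widehat{\mathcal W}_\vartheta$ of $\phi^{\rm m}+L\cdot u$ is dense in an open set whose complement has area less than $\delta$.

**Walls which do not cancel.** One might hope that all but finitely many of these walls have $\mu=0$. Our main result rules this out on an open set of parameters, for all generic phases at once.

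Put $\omega=e^{2\pi i/K}$. Call the masses *$\epsilon$-cyclic* if at each puncture they can be numbered so that $|m^{(j)}-\omega^jm|<\epsilon|m|$ for some $m\ne0$. Let $u^0=(0,\dots,0,\phi^0)\in\mathcal B_0$, where $\phi^0$ has simple zeros and poles of order exactly $K-1$. Such $\phi^0$ exist because $K_{\bar C}^K((K-1)D)$ is base point free.

> **Theorem 2.** Let $K\ge3$, and let $Q\subset C$ be a compact set containing no zero of $\phi^0$. There is $\epsilon>0$ with the following property. Suppose that $\|\phi-u^0\|<\epsilon$, that the masses are $\epsilon$-cyclic, and that $\Sigma$ is smooth with simple branch points. Then for every generic $\vartheta$ there is $h>0$ such that each nonempty open subset of $Q$ is crossed by walls of every type, with arbitrarily large mass $x_a$ and with
> $$|\mu(a)|\ge e^{hx_a}.$$

The hypotheses define a nonempty open subset of $\mathcal P$. For fixed $\epsilon$-cyclic masses they hold at the simply branched curves $\phi^{\rm m}+L\cdot u$ with $u$ near $u^0$ and $L$ large. In the theory $T_3$, excluded from Theorem 1, $\mathcal B_0$ is a line, so this covers all sufficiently large Coulomb parameters.

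**Nonabelianization.** In the setting of Theorem 2, a generic short interface has an infinite, exponentially growing spectrum of framed BPS states. The series defining nonabelianization then diverges at every unitary abelian connection. For $K=3$ we find, at every generic phase, a Wilson loop which is not a Laurent polynomial in the spectral coordinates. These coordinates are therefore not cluster coordinates. This does not affect the cluster conjecture for networks which are locally finite.

**Earlier work.** Dense networks are familiar when nothing absorbs the walls. Examples are closed surfaces [2] and the massless $T_3$ theory [3], whose network Kidwai and Tahar recently proved to be dense at irrational phases, without tracking degeneracies [4].

The closest precedent with absorbing punctures is the wild spectrum of pure $SU(3)$ theory [5, 6]. There wall-crossing and special degenerate networks give exponential growth and a dense arc of BPS phases. That work already suggests that finiteness can fail on an arc of phases.

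On the foundational side, Kuwagaki [7] constructs networks order by order in the mass and remarks that their union might be dense. Ionita and Morrissey [8] assume finiteness, and Casals and Nho [9] treat general networks by an energy filtration. The results here concern all ranks and all punctured surfaces, and Theorem 2 controls cancellations at every generic phase.

### Open problems

1. We have not proved Theorem 1 for $\mathcal W_\vartheta$. Our sign rule needs the sheets to be in convex position, which a general curve does not provide.
2. The restriction on the masses in Theorem 2 has the same origin, and it would be good to remove it.
3. The statement about Wilson loops is proved only for $K=3$.

## 2. A brief review of walls and degeneracies

### 2.1 Walls

Locally, let $\zeta_i=x_i+iy_i$ be a primitive of $e^{-i\vartheta}\lambda_i$, and write $\zeta_{ij}=\zeta_i-\zeta_j$. A *charge* of type $ij$ at $z$ is a relative homology class $a$ of paths on $\Sigma$ from $z^{(i)}$ to $z^{(j)}$. For charges, and likewise for closed classes $\gamma$, put
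$$\zeta_a=x_a+iy_a=-e^{-i\vartheta}\int_a\lambda .$$
Thus $d\zeta_a=d\zeta_{ij}$. A wall of charge $a$ runs along the locus $y_a=0<x_a$, in the direction of increasing *mass* $x_a$.

Fix an area form and define vectors $v_i$ by $dy_i={\rm area}(v_i,\cdot)$. An $ij$ wall moves in the direction $v_{ij}=v_i-v_j$, and $y_{ij}$ increases to its left. If $e^{-i\vartheta}\lambda_i=p_i\,dz$, then $v_i$ is a positive multiple of $\bar p_i$.

As in [1], $\vartheta$ is *generic* if no closed class has $y_\gamma=0\ne x_\gamma$. This excludes countably many phases.

The network $\widehat{\mathcal W}_\vartheta$ is generated by the three *primary* walls leaving each simple branch point. Whenever walls of types $ij$ and $jk$ cross transversally, we add the $ik$ wall starting at the crossing and carrying the sum of their charges.

### 2.2 Degeneracies

We remove the twisting of [1] by choosing a spin structure on $C$, as in [10]. Let $\mathcal O$ be any local system with fiber $\mathbb Z$ on $\Sigma$ minus its ramification points, with holonomy $-1$ around each of them. The degeneracy of an $ij$ wall is then an element $\hat\mu(a)\in{\rm Hom}(\mathcal O_i,\mathcal O_j)$. Its absolute value $|\mu(a)|$ is independent of these choices.

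The formal transport $F(\wp)$ along a path is the ordered product of the sheetwise transports and of one factor
$$1\pm\hat\mu(a)X_a$$
for each wall crossed. The sign is $+$ when $y_a$ increases along $\wp$. Products are read from left to right, and series are completed with respect to the mass.

We use only the following properties [1, §§4–5].

- **S1.** Below any given mass, the walls with $\mu\neq0$ lie on finitely many compact segments, on each of which $\mu$ is constant.
- **S2.** $F(\wp)$ depends only on the homotopy class of $\wp$.
- **S3.** A charge with $\mu\ne0$ is represented by the lift of a tree of trajectories with leaves at branch points. Its mass is the sum of $\int|\lambda_i-\lambda_j|$ over the edges.

Theorem 2 applies to any degeneracies with these properties. For their construction see [1, §5.4] and [7]. We do not reprove existence. It is not needed to refute local finiteness, since a locally finite $\mathcal W_\vartheta$ would satisfy S1–S3.

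## 3. A trap for walls

### 3.1 Thirteen walls

Suppose that three sheets satisfy $dy_{12}\wedge dy_{23}\neq0$ near some point. In the coordinates $(y_{12},y_{23})$, their walls are straight lines.

List the six types $\alpha_k$, $k\in\mathbb Z/6$, in the counterclockwise order of their directions, starting from any one of them. Regarded as roots of $A_2$ they satisfy
$$\alpha_{k+1}-\alpha_k=-\alpha_{k-1},\qquad dy_{\alpha_{k-1}}(v_{\alpha_k})>0. \tag{3.1}$$

Let all $y_\alpha$ vanish at the chosen point, and measure them in a unit $\eta$ so small that the hexagon $H=\{|y_\alpha|\le60\}$ lies in the coordinate patch. The *offset* of an $\alpha$ wall is its constant value of $y_\alpha$.

A *trap* consists of thirteen walls, each crossing $H$ completely:

- for each of the six types, a *positive mirror* with offset in $(1,2)$;
- for each of the six types, a *negative mirror* with offset in $(-2,-1)$;
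- a *seed* of type $\alpha_0$ with offset in $(-31,-29)$.

Its *target* is the open set
$$T=\{-36<y_{\alpha_0}<-24,\quad -6<y_{\alpha_5}<-2\}.$$

> **Lemma 1.** At a generic phase, the descendants of a trap are dense in $T$. More precisely, there are charges $a_n$ of type $\alpha_0$, with mass between two positive multiples of $n$, whose walls cross $T$ with offsets dense in $(-36,-24)$. The charge $a_n$ is produced by at least $2^{\lfloor n/3\rfloor}$ different sequences of births.

*Proof.* Consider a wall of type $\alpha_k$ and offset $c\in(-54,-6)$, starting at a point of $H$ where $y_{\alpha_{k-1}}\in(-54,-6)$. By (3.1) it moves towards both mirrors of type $-\alpha_{k-1}$. On crossing the mirror of offset $b$ it creates a wall of type $\alpha_{k+1}$ and offset $c+b$. At the crossing the six functions $y_\alpha$ take the values $\pm c$, $\pm b$, $\pm(c+b)$, so the crossing lies in $H$. We can therefore continue as long as the offsets stay in $(-54,-6)$.

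Six steps make a full turn and use one mirror of each type. A turn using the positive mirrors shifts the offset by some $d_+\in(6,12)$. A turn using the negative mirrors shifts it by some $d_-\in(-12,-6)$. These turns add fixed closed classes $\gamma_+$ and $\gamma_-$ to the charge.

Start from the seed. Make a positive turn when $c<-30$ and a negative turn otherwise. The offset then evolves by a rotation of the interval
$$J=[-30+d_-,\,-30+d_+),\qquad (-36,-24)\subset J\subset(-42,-18).$$
Let $a_n$ be the charge after $n$ turns. Each turn increases the mass by an amount bounded above and below by positive constants.

If the rotation were periodic, the wall would return to the same segment with larger mass. The difference of the two charges would be a closed class with $y_\gamma=0<x_\gamma$, contradicting genericity. So the offsets are dense in $J$. Each of these walls is born at $y_{\alpha_5}<-6$ and next meets a mirror of type $-\alpha_5$ at $y_{\alpha_5}>-2$. Hence it crosses $T$ whenever its offset lies in $(-36,-24)$.

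Finally, our rule never makes three equal turns in a row. Divide the first $n$ turns into blocks of three, and choose two adjacent unequal turns in each block. Exchanging any collection of these pairs leaves the final charge unchanged. It keeps all offsets within $12$ of $J$, hence in $(-54,-6)$. This gives $2^{\lfloor n/3\rfloor}$ sequences. $\square$

### 3.2 Generic spectral curves

We now prove Theorem 1. The idea is to find traps in the massless theory, where a single wall is already dense, and to observe that they survive small masses.

We first check that a generic $u\in\mathcal B_0$ gives a curve with simple branch points in $C$, total ramification over each puncture, and monodromy group $S_K$. Since $(K,g,s)\ne(3,0,3)$, the bundle $K_{\bar C}^{K-1}((K-2)D)$ has a nonzero section $\phi_{K-1}$, and $\phi^0$ has at least one zero. Choose $\phi^0$ with no zero in common with $\phi_{K-1}$, and consider
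$$\lambda^K+\varepsilon\phi_{K-1}\lambda+\phi^0=0 .$$
For small $\varepsilon\ne0$, each zero of $\phi^0$ splits into $K-1$ simple branch points, whose transpositions generate $S_K$. There are no other branch points in $C$, and $\lambda_j\sim\omega^jz^{-(K-1)/K}dz$ at the punctures. These properties hold on a Zariski open subset of $\mathcal B_0$.

For such $u$, the ordered pairs of distinct sheets form a connected cover of $C$. On its compactification $\mathcal R$, the form $d\zeta_{ij}$ is holomorphic. Mark all points of $\mathcal R$ above branch points and punctures.

For all but countably many $\vartheta$, no horizontal segment joins two marked points. By the minimality theorem for translation surfaces [11], every horizontal half-trajectory leaving a marked point is then dense in $\mathcal R$. In particular, a primary wall is dense in $\mathcal R$.

The points of $C$ where all $\lambda_i$ are collinear form a real analytic subset. It is proper, since it avoids a neighborhood of the punctures, so it has measure zero. Choose a compact set avoiding this subset and the branch points, whose interior has complement of area less than $\delta$. Cover it by finitely many targets.

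A sufficiently long initial segment of our primary wall supplies all thirteen walls for each target. This segment avoids the punctures and the other branch points, so it varies continuously with the curve and the phase. Having a trap is an open condition. Thus the traps persist on a neighborhood of $(u,\vartheta)$ in $\mathcal P\times S^1$.

The network of $\phi^{\rm m}+L\cdot u$ is that of $L^{-1}\cdot\phi^{\rm m}+u$, which tends to $u$. So for almost every $(u,\vartheta)$ the traps are present for all large $L$. Lemma 1 and dominated convergence prove Theorem 1.

## 4. A sign rule for convex covers

To prove Theorem 2 we must show that the walls of Lemma 1 do not cancel against other walls. We first do this in an idealized situation.

### 4.1 Convex covers

Consider an unbranched $K$-fold cover with a closed complex 1-form $d\zeta$, not necessarily holomorphic. Call it *convex* if $dx_{ij}\wedge dy_{ij}>0$ for all $i\neq j$, and the $v_i$ are everywhere the vertices of a strictly convex $K$-gon. Walls make sense as before. Walls with composable labels always cross transversally.

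Passing to the next vertex $v_i$ clockwise defines a deck transformation of order $K$. For $\lambda^K+\phi_K=0$ it is $\lambda\mapsto\omega\lambda$. Suppose that it lifts to an isomorphism $\sigma$ of $\mathcal O$ with $\sigma^K=-1$.

If sheet $j$ is $r$ steps from sheet $i$, with $0<r<K$, put $\sigma_{ij}=\sigma^r$. Then for distinct $i,j,k$,
$$\sigma_{ij}\sigma_{jk}=-\,{\rm sgn}\,{\rm area}(v_{ij},v_{jk})\;\sigma_{ik}. \tag{4.1}$$
Indeed, the two step counts add up to less than $K$ exactly when $v_i,v_j,v_k$ are in clockwise order. We fix the signs of the degeneracies by writing
$$\hat\mu(a)=\mu(a)\,\sigma_{ij}.$$

### 4.2 Joints

Let $\mu^-(a)$ and $\mu^+(a)$ be the degeneracies just before and just after a wall passes through a point $z$.

> **Lemma 2.** On a convex cover at a generic phase, triviality of $F$ around $z$ is equivalent to relations
> $$\mu^+(a)=\mu^-(a)+\sum_{n\ge2}\ \sum_{a=a_1+\dots+a_n}N(a_1,\dots,a_n)\,\mu^-(a_1)\cdots\mu^-(a_n), \tag{4.2}$$
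> where the $a_k$ are composable charges of walls through $z$. The integers $N$ are nonnegative, and $N=1$ when $n=2$.

*Proof.* By genericity, no chain of composable charges at $z$ returns to its initial sheet. The coefficient of $X_a$ in the product around $z$ is $\pm(\hat\mu^+(a)-\hat\mu^-(a))$ plus products of lighter degeneracies. Solving by increasing mass shows that triviality is equivalent to relations of the form (4.2). The coefficients depend only on the cyclic order of the rays. Distinct tangent walls have disjoint labels, by convexity, so they commute and their relative order does not matter.

First let $n=2$. Let $A$ and $B$ be the terms of the $ij$ and $jk$ walls, and $E^\mp$ those of the incoming and outgoing $ik$ wall. If ${\rm area}(v_{ij},v_{jk})>0$, the condition is
$$(1+A)(1+E^+)(1+B)=(1+B)(1+E^-)(1+A),$$
so $E^+=E^--AB$. For the opposite orientation it is $E^+=E^-+AB$. By (4.1), both cases give $N=1$.

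For larger $n$ we use the perturbation trick for scattering diagrams [12]. To compute one coefficient, keep only the incoming walls $a_1,\dots,a_n$. They involve $n+1$ distinct sheets, which we number $0,\dots,n$. Replace $y_0,\dots,y_n$ by affine functions with the same differentials at $z$ and generic constant terms.

Place the incoming walls on the lines $y_{k-1}=y_k$. All their descendants lie on lines $y_k=y_l$. No four of the functions agree at a point, so every joint is of the kind just computed. Propagation therefore gives a flat diagram with nonnegative coefficients. On a large circle its rays have the original cyclic order, up to commuting factors. By uniqueness its outgoing degeneracies are those of (4.2). $\square$

### 4.3 Totally ramified points

The *standard curve* is
$$t=w^K,\qquad \zeta=w^{K+1}.$$
It is convex away from $t=0$. Its primary walls are the loci $\zeta_{ij}>0$. There are $K^2-1$ of them, lying on $2K+2$ rays, and walls on the same ray have disjoint labels. We take the counterclockwise monodromy of $\mathcal O$ around $t=0$ to be $\sigma^{K+1}$.

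> **Lemma 3.** Give the primary walls degeneracies in any commutative ring. Then $F$ is trivial around $t=0$ if and only if all these degeneracies equal $1$.

This is a version of the classical rigidity of the Stokes data of the generalized Airy equation; compare [13]. We include a proof because the signs matter.

*Proof.* Let $\theta=\arg t\in\mathbb R$. For $n\in\mathbb Z$, let sheet $n$ have
$$\arg\zeta_n=\theta_n=\frac{(K+1)\theta-2\pi n}{K}.$$
Choose flat generators $e_n$ of $\mathcal O$ with $e_n\sigma=e_{n-1}$. Then $e_{n+K}=-e_n$.

For $0<r<K$, a wall of type $(n,n+r)$ is crossed when $\theta_n=-\pi/2+\pi r/K$. Call its degeneracy $\mu_{n,r}$. We have $e_n\sigma_{n,n+r}=e_n\sigma^{K-r}=-e_{n+r}$.

Let $f_n$ be the $F$-flat section which equals $e_n$ in the current sector. Crossing this wall counterclockwise replaces $f_n$ by $f_n+\mu_{n,r}f_{n+r}$. In particular $f_n$ does not change while $-3\pi/2\le\theta_n\le-\pi/2$. Call its value there $\psi_n$.

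At the crossing just described, $\theta_{n+r}=-\pi/2-\pi r/K$, so $f_{n+r}=\psi_{n+r}$. When $\theta_n$ reaches $\pi/2$, we have $f_n=-f_{n+K}=-\psi_{n+K}$. Hence
$$\psi_n+\sum_{r=1}^{K-1}\mu_{n,r}\,\psi_{n+r}+\psi_{n+K}=0. \tag{4.3}$$
Any $K$ consecutive $\psi_n$ are a unitriangular transform of the frame in a suitable sector, so they form a basis.

Increasing $\theta$ by $2\pi$ and $n$ by $K+1$ preserves $\theta_n$. By our choice of monodromy it also preserves $e_n$. Thus $F$ is trivial around the origin exactly when $\psi_{n+K+1}=\psi_n$ for all $n$.

If all $\mu_{n,r}=1$, this periodicity follows by subtracting consecutive relations (4.3). Conversely, assume periodicity. The relations for $n$ and $n+1$ then both express $-\psi_n$ in the basis $\psi_{n+1},\dots,\psi_{n+K}$. Comparing coefficients gives $\mu_{n,1}=1$ and $\mu_{n,r+1}=\mu_{n+1,r}$. So all the degeneracies equal $1$. $\square$

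## 5. Nearly cyclic spectral curves

The curves in Theorem 2 are not convex near their branch points, and cancellations can occur there. We will show that these cancellations cannot be detected from outside.

### 5.1 Bunches of branch points

We use constants $r_0<1<r_1$ and $\varepsilon_0>0$, depending only on $K$, which are fixed in §5.2. For $\epsilon$ small enough there are disjoint discs $\Delta=\{|t|\le r_1\}$ in $C$, avoiding a fixed neighborhood of $Q$, with two properties.

- **G1.** Over each $\Delta$, after rescaling by a positive constant, the equation for $e^{-i\vartheta}\lambda$ has coefficients within $\varepsilon_0$ of those of the standard curve.
- **G2.** Outside the smaller discs $|t|<r_0/3$, the cover is convex.

Away from the punctures this is clear: take small discs around the zeros of $\phi^0$. The phase is absorbed by rotating $t$.

Near a puncture, choose $z$ so that $\phi^0=z\,(dz/z)^K$, and write $\phi_r=f_r\,(dz/z)^r$. The hypotheses give $|m|^K=O(\epsilon)$ and
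$$f_K=z-m^K+O(\epsilon)\big(|z|+|m|^K\big),\qquad f_r=O(\epsilon)\big(|z|+|m|^K\big)^{r/K}\quad(r<K).$$
For any fixed $\rho>0$, outside the disc $|z-m^K|\le\rho|m|^K$ we therefore have $|f_r|=O(\epsilon)|f_K|^{r/K}$. There the sheets form a nearly regular polygon.

For $z=m^K(1+\xi)$ with $|\xi|\le1/2$, the equation for $\lambda/m$ is within $O(\epsilon)$ of
$$\lambda^K+\xi(1+\xi)^{-K}d\xi^K=0 .$$
This is the standard curve in a suitable coordinate near $\xi=0$. So each puncture contributes one more disc, and G1 and G2 hold.

By G1, the part $\Sigma_\Delta$ of $\Sigma$ over $\Delta$ is itself a disc. It carries a bunch of $K-1$ branch points, and a single-valued primitive $\zeta$ which is close to $w^{K+1}$.

We now define a *model* $\Sigma'$. Replace each $\Sigma_\Delta$ by the cover $t=w^K$, with primitive
$$\zeta'=w^{K+1}+\chi(|t|)\,(\zeta-w^{K+1}).$$
Here $\chi$ is a fixed cutoff, equal to $0$ for $|t|\le r_0/3$ and to $1$ for $|t|\ge2r_0/3$. For small $\varepsilon_0$ the model is convex away from the centers of the discs. It has the same homology and the same periods as $\Sigma$.

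The model is a $\mathbb Z/K$ cover with monodromy $1$ around each center. Since $s\ge1$, the loops around the centers are part of a basis of the first homology of their complement. We can therefore lift to a $\mathbb Z/2K$ cover with monodromy $K+1$ around each center. This gives $\mathcal O$ and $\sigma$ as required in §4.

Around the boundary of $\Sigma_\Delta$, the holonomy of $\mathcal O$ is $\sigma^{K(K+1)}=(-1)^{K-1}$. So $\mathcal O$ also extends over the true $\Sigma_\Delta$, with holonomy $-1$ around each of its $K-1$ ramification points. We use this extension to define $\mu$.

### 5.2 A bunch scatters like a single ramification point

Fix one disc. Every charge there is uniquely the sum of the class of a path in $\Sigma_\Delta$ and a closed class $\gamma$. Call $\gamma$ its *degree*. A wall of type $ij$ and degree $\gamma$ lies on the level curve $y_{ij}=-y_\gamma$.

Let $\kappa$ bound $|\zeta_{ij}|$ and $|\zeta'_{ij}|$ on $|t|\le1$. Choose $r_1$ so large that any chain of trajectories from $|t|=1$ to $|t|=r_1$ has mass greater than $2\kappa$. A tree contained in $\Delta$ has degree zero. Hence, by S3, every wall in $|t|\le1$ with $\mu\ne0$ satisfies
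$$\gamma=0\qquad\text{or}\qquad x_\gamma>\kappa. \tag{5.1}$$

On the annulus $\mathcal A=\{r_0\le|t|\le1\}$ the curve and the model coincide. We choose $r_0$, and then $\varepsilon_0$, so that the following hold.

- **A1.** Where a trajectory in $\mathcal A$ is tangent to a circle $|t|={\rm const}$, the function $|t|$ has a nondegenerate minimum along it.
- **A2.** The walls of degree zero in $\mathcal A$ lie on $K^2-1$ nearly radial arcs, directed strictly outward. Arcs with composable labels are disjoint.
- **A3.** Let $c$ be a value of some $y_{kl}$ on $|t|=r_0$. The level curves $y_{ij}=c$ exit through $|t|=1$ at one point near each of these arcs, with the same label as that arc, and nowhere else. The exit points belonging to different rays keep their cyclic order.

On the standard curve, trajectories are straight lines on a flat cone. So A1 and A2 hold there, and A3 holds once $r_0$ is small. All three properties survive a small perturbation. After changing the outer radius slightly, we may also assume that the circle $|t|=1$ is transverse to all walls and contains no joint.

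Define degeneracies $\mu'$ on the model over $|t|\le1$ as follows. Give the primary walls degeneracy $1$. Give each wall entering through $|t|=1$ its degeneracy $\mu$. Then propagate by (4.2), in order of increasing mass.

This process is well defined. By S1 and (5.1), only finitely many degrees occur below any bound on $x_\gamma$. A nonzero degree has $y_\gamma\ne0$, by genericity, so its walls lie on finitely many compact arcs avoiding $t=0$. Composable arcs cross transversally, hence finitely often. By Lemmas 2 and 3, the transport defined by $\mu'$ is trivial around $|t|=1$.

> **Lemma 4.** We have $\mu'=\mu$ on $\mathcal A$.

*Proof.* On $\mathcal A$ both sets of degeneracies obey (4.2). In degree zero, A2 shows that they are constant along the $K^2-1$ arcs. The degree zero part of $F$ is trivial around $|t|=1$, so Lemma 3 shows that they all equal $1$.

Suppose that $\mu\neq\mu'$ somewhere on $\mathcal A$. Choose a degree $\gamma\ne0$ in which they differ, with $x_\gamma$ minimal, and let $\nu=\mu-\mu'$ in this degree. By (4.2), (5.1) and minimality, $\nu$ can change at a joint only through terms containing one factor $\nu$ and otherwise only walls of degree zero.

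*Tracing backward.* Follow a wall with $\nu\ne0$ backward, passing at a joint to a parent with $\nu\neq0$ when necessary. The mass decreases and there are finitely many segments, so we reach $\partial\mathcal A$.

Suppose that the wall we started from was not moving strictly outward. By A1, the earlier part of that wall moves inward. The direction of a child is the sum of the directions of its parents, and walls of degree zero move outward. So each parent to which we pass also moves inward. We would then arrive at a wall entering through $|t|=1$, where $\nu=0$ by construction.

Hence every wall with $\nu\ne0$ moves strictly outward and traces back to $|t|=r_0$. In particular A3 applies to $c=-y_\gamma$.

*Tracing forward.* If some wall with $\nu\neq0$ enters a joint, the lightest such wall leaves it with the same $\nu$. Since all these walls move outward, $\nu$ is nonzero somewhere on $|t|=1$.

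*Comparing the transports.* The transports defined by $\mu$ and $\mu'$ are both trivial around $|t|=1$. By A3, the degree $\gamma$ part of their difference is the first order variation of the product in Lemma 3 under
$$\mu_{n,r}=1+\tau\nu_{n,r}.$$
Lemma 3 over the ring $\mathbb Z[\tau]/(\tau^2)$ gives $\nu=0$ on $|t|=1$. This is a contradiction. $\square$

### 5.3 Positivity

Use $\mu'$ inside the discs $|t|\le1$ and $\mu$ outside them. By Lemma 4 these fit together to give degeneracies on the whole model, which we again call $\mu$. They obey (4.2) away from the centers, and they occupy finitely many segments below any given mass.

All these degeneracies are nonnegative. Otherwise, take a segment with negative degeneracy whose initial mass is minimal. It cannot start at a center, where the degeneracies are $1$. By S3 and (5.1) its initial mass is positive. But then (4.2) expresses its degeneracy through lighter ones with nonnegative coefficients, a contradiction.

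It follows that $\mu$ never decreases along a wall of the model. In particular, each primary wall has $\mu\geq1$ along its entire length. Moreover, at each crossing of composable walls,
$$\mu^+(a+b)\ \ge\ \mu^-(a+b)+\mu^-(a)\,\mu^-(b). \tag{5.2}$$

### 5.4 Traps at every generic phase

Let $\mathcal R$ be the surface of ordered pairs of distinct sheets of the model, with its flat coordinates $\zeta'_{ij}$. It has cone points over the centers, and the outgoing horizontal rays from these are exactly the primary walls. Over the punctures it has half-infinite cylinders, of circumferences $2\pi|m^{(i)}-m^{(j)}|$.

> **Lemma 5.** At a generic phase, let $S\subset\mathcal R$ be an embedded open square with horizontal and vertical sides. If its side $\eta$ exceeds all these circumferences, then a primary wall crosses $S$.

*Proof.* A horizontal segment joining two cone points would lift to a closed class with $y_\gamma=0<x_\gamma$, so there is none. Every component of $\mathcal R$ has both cone points and cylindrical ends. By the trajectory structure theorem for quadratic differentials [14], there are then no closed or recurrent horizontal trajectories. Each half-trajectory ends at a cone point or escapes down a cylinder.

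Suppose that no primary wall meets $S$. Flowing $S$ backward extends its chart to a locally isometric immersion
$$f:\{\,{\rm Re}\,\zeta<\eta,\ \ 0<{\rm Im}\,\zeta<\eta\,\}\longrightarrow\mathcal R .$$
Far to the left, this half-strip lies in one of the cylinders. There $f(\zeta+\ell)=f(\zeta)$, where $\ell$ is the period of the cylinder and $0<|\ell|<\eta$.

The half-strip and its translate have connected overlap, so the identity holds throughout the overlap. Since $|\ell|<\eta$, it identifies two different points of the square. This contradicts the assumption that $S$ is embedded. $\square$

We can now prove Theorem 2. Near $Q$ the curve agrees with the model and is close to $\lambda^K+\phi^0=0$. By compactness there is a unit $\eta>0$, independent of $\vartheta$, such that for every type $\alpha_0$, every point of $Q$ lies in the target of a hexagon as in §3.1. We may also require that squares of side $\eta$ just upstream of these hexagons are embedded in $\mathcal R$.

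For small $\epsilon$, all the circumferences are less than $\eta$. Lemma 5 then supplies the thirteen walls of each trap, and by §5.3 they all have $\mu\ge1$.

Let $n(p,q)$ count the sequences of $p$ positive and $q$ negative turns whose offsets stay in $(-54,-6)$. Sequences ending in a positive turn and sequences ending in a negative turn feed the final wall at two different joints. Both joints lie before the target. Induction with (5.2) shows that the final wall has $\mu\ge n(p,q)$ in the target.

Lemma 1 now gives $\mu(a_n)\ge2^{\lfloor n/3\rfloor}$, while the mass of $a_n$ grows linearly in $n$. Finitely many targets cover $Q$, so one constant $h$ works for all of them. This proves Theorem 2.

## 6. Consequences for nonabelianization

Throughout this section $\phi$ and $\vartheta$ are as in Theorem 2.

### 6.1 Interfaces

The coefficients of $F(\wp)=\sum_a\overline{\underline\Omega}(\wp,a)X_a$ are the framed BPS degeneracies of the interface attached to $\wp$. Nonabelianization is defined by evaluating this sum on an abelian connection. Put
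$$\|F(\wp)\|_R=\sum_a|\overline{\underline\Omega}(\wp,a)|\,e^{-Rx_a}.$$

Let $I$ be a short arc in the interior of $Q$, transverse to all trajectories, avoiding the countably many joints, and starting off the walls. Let $\wp_z$ be its initial part, ending at $z$.

> **Corollary 1.** For $0\le R<h$, we have $\|F(\wp_z)\|_R=\infty$ for all $z$ in a residual subset of $I$.

*Proof.* Join each sheet over $I$ to a base point of $\Sigma$. Then $F(\wp_z)$ becomes a matrix over a commutative ring of series, with determinant $\pm1$. The norm is submultiplicative. By Cramer's rule, a bound on the norm of $F(\wp_z)$ gives a bound on the norm of its inverse.

Suppose that the set where $\|F(\wp_z)\|_R\le M$ is dense in some subarc. The transports between its points then have uniformly bounded norm.

Take any wall of charge $a$ crossing this subarc, and choose two such points on opposite sides of it. By S1, if they are close enough, the transport between them contains $X_a$ with coefficient $\pm\mu(a)$. Thus $|\mu(a)|e^{-Rx_a}$ is bounded, contradicting Theorem 2.

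So each of these sets is nowhere dense, and Baire's theorem applies. $\square$

In particular these series have infinitely many nonzero integer coefficients. They diverge at every unitary abelian connection, and so do not define a map on the torus of [1, §10].

### 6.2 Wilson loops for $K=3$

Corollary 1 concerns open paths. For $K=3$ we can also obtain a gauge invariant statement.

The curve $\lambda^3+\phi^0=0$ is a compact translation surface. By Masur's theorem [15], it has closed geodesics avoiding all ramification points in a dense set of directions. Choose two whose directions differ modulo $\pi/3$, and take $Q$ to contain their projections in its interior.

For small $\epsilon$ and any $\vartheta$, at least one of these two loops is transverse to all trajectories. Call it $\wp$, and perturb it to avoid the joints.

> **Corollary 2.** For one orientation of $\wp$, all coefficients of ${\rm Tr}\,F(\wp)$ have the same sign. Infinitely many are nonzero, and they grow exponentially along a sequence of charges whose masses tend to infinity.

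*Proof.* Number the sheets along $\wp$ so that $dy_1>dy_2>dy_3$ on its tangent vector. Reversing $\wp$ exchanges sheets $1$ and $3$. We may therefore assume that $\sigma$ takes sheet $1$ to sheet $2$.

In the basis $e,\ e\sigma,\ e\sigma^2$, we have $\sigma_{ij}={\rm sgn}(j-i)$. This is also the sign with which $\wp$ crosses an $ij$ wall. By §5.3, every wall factor therefore has nonnegative entries. The holonomy of $\mathcal O$ along $\wp$ is the same sign on all three sheets, because $\sigma$ is flat. So no terms in the trace cancel.

Fix one wall $b$ of type $21$ crossing $\wp$ with $\mu(b)\ge1$. Each wall $a$ of type $12$ crossing $\wp$ contributes $\mu(a)\mu(b)$ to the coefficient of a closed class of mass $x_a+O(1)$. Theorem 2 completes the proof. $\square$

In a cluster chart, the function $({\rm Tr})^3/\det$ of a holonomy is a Laurent polynomial [16, 17]. Here the determinant is a monomial, and the cube of the trace has infinitely many terms. So on this open set of parameters, no generic phase gives cluster coordinates.

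There is also a consequence for the bulk spectrum. Walls have $y_a=0$, so every class $\gamma$ occurring in ${\rm Tr}\,F(\wp,\vartheta)$ satisfies
$$\Big|{\rm Im}\Big(e^{-i\vartheta}\int_\gamma\lambda\Big)\Big|\le\int_\wp\max_i|\lambda_i| .$$
If the trace were the same at two generic phases which differ modulo $\pi$, the periods of its terms would lie in a bounded parallelogram. This contradicts Corollary 2.

The trace therefore changes across every interval of phases. Granting the wall-crossing formula of [1, §6], which attributes such changes to four-dimensional BPS states, the phases of those states are dense in the whole circle.

## References

1. D. Gaiotto, G. W. Moore and A. Neitzke, *Spectral networks*, Ann. Henri Poincaré 14 (2013), arXiv:1204.4824.
2. J. Horn and M. Möller, *Betti abelianization for closed surfaces*, with an appendix joint with E. Rogozinnikov, arXiv:2612.19268.
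3. L. Hollands and A. Neitzke, *BPS states in the Minahan–Nemeschansky $E_6$ theory*, arXiv:1607.01743.
4. O. Kidwai and G. Tahar, *Spectral networks, finite webs, and the $T_3$ cubic differential*, arXiv:2610.23752.
5. D. Galakhov, P. Longhi, T. Mainiero, G. W. Moore and A. Neitzke, *Wild wall crossing and BPS giants*, arXiv:1305.5454.
6. T. Mainiero, *Algebraicity and asymptotics: an explosion of BPS indices from algebraic generating series*, arXiv:1606.02693.
7. T. Kuwagaki, *On the generic existence of WKB spectral networks/Stokes graphs*, arXiv:2408.05399.
8. M. Ionita and B. Morrissey, *Spectral networks and non-abelianization*, arXiv:2103.12285.
9. R. Casals and Y. J. Nho, *Spectral networks and Betti Lagrangians*, arXiv:2504.08144.
10. L. Hollands and A. Neitzke, *Spectral networks and Fenchel–Nielsen coordinates*, arXiv:1312.2979.
11. H. Masur and S. Tabachnikov, *Rational billiards and flat structures*, Handbook of Dynamical Systems 1A (2002).
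12. M. Gross, R. Pandharipande and B. Siebert, *The tropical vertex*, Duke Math. J. 153 (2010).
13. S. Cecotti and C. Vafa, *On classification of $N=2$ supersymmetric theories*, Commun. Math. Phys. 158 (1993).
14. K. Strebel, *Quadratic Differentials*, Springer (1984).
15. H. Masur, *Closed trajectories for quadratic differentials with an application to billiards*, Duke Math. J. 53 (1986).
16. V. Fock and A. Goncharov, *Moduli spaces of local systems and higher Teichmüller theory*, Publ. Math. IHÉS 103 (2006).
17. L. Shen, *Duals of semisimple Poisson–Lie groups and cluster theory of moduli spaces of $G$-local systems*, arXiv:2003.07901.
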